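\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Problem}{Problem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rd}{\R^d}
\newcommand{\B}{{\mathbf B}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\st}{\; : \;}
\newcommand{\eps}{\varepsilon}

\title{Eggleston's problem for smooth or strictly convex norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Complete set, constant width, perfect norm, generating set, intersections of balls, Minkowski summand}
\subjclass[2020]{52A21, 52A20, 46B20}

\begin{document}

\begin{abstract}
A norm on $\Rd$ is \emph{perfect} if each of its diametrically complete sets has constant width. In 1965 Eggleston asked which norms are perfect. We answer this question for all norms that are smooth or strictly convex. Our tool is the Euclidean identity that writes the unit ball as the difference of an intersection of unit balls and its dual.

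First, we determine all norms for which this identity holds. Their unit balls are the direct sums of segments, planar bodies, and smooth, strictly convex bodies whose caps have convex Gauss images.

Second, we show that a smooth or strictly convex norm is perfect exactly when it satisfies the identity. In particular, for $d\geq3$ a perfect norm is smooth if and only if it is strictly convex. For unit balls of class $C^2_+$, perfectness amounts to a triangle inequality for the normal curvatures.
\end{abstract}
\maketitle

\section{Introduction}

We write $\ip{\cdot}{\cdot}$ and $|\cdot|$ for the standard inner product and the Euclidean norm of $\Rd$, and $o$ for the origin. Throughout, $\B$ is an $o$-symmetric convex body and $\|\cdot\|$ is the norm with unit ball $\B$. Lengths, distances and diameters refer to $\|\cdot\|$. For a non-empty set $X\subset\Rd$, let $\B[X]:=\bigcap_{x\in X}(x+\B)$. The support function of a compact convex set $K$ is $h_K$, and its face with outer normal $u\neq o$ is $F(K,u):=\{x\in K\st\ip{u}{x}=h_K(u)\}$. We abbreviate $h:=h_\B$ and $F(u):=F(\B,u)$. The normal cone of $\B$ at $x\in\B$ is $N(x):=\{u\st\ip{u}{x}=h(u)\}$. The body $\B$ is \emph{smooth} if $N(x)$ is a ray for each $x\in\partial\B$, and \emph{strictly convex} if each $F(u)$ is a point. It is the \emph{direct sum} of $\B_1,\ldots,\B_m$ if $\B=\B_1+\dots+\B_m$, where $\B_j$ is an $o$-symmetric convex body in a subspace $V_j$ and $\Rd=V_1\oplus\dots\oplus V_m$.

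A set $K$ of diameter one is \emph{complete} if no point can be added to it without increasing the diameter, that is, if $K=\B[K]$. Complete sets are convex bodies, and every set of diameter one lies in a complete set of diameter one. A convex body $K$ has \emph{constant width} one if $K-K=\B$. Such a body is always complete. The norm (or its unit ball) is called \emph{perfect} if the converse holds.

It is classical that Euclidean norms and all two-dimensional norms are perfect. Eggleston \cite{Eg65} found a three-dimensional norm that is not, and raised the following problem, which was repeated by Chakerian and Groemer \cite{CG83}.

\begin{Problem}\label{prob:egg}
Which norms on $\Rd$, $d\geq3$, are perfect?
\end{Problem}

We approach it through the idea on which Bezdek and Nasz\'odi \cite{BN18} base their proof of the Kneser--Poulsen conjecture for uniform contractions of many balls. If $\B$ is a Euclidean ball, then
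\begin{equation}\label{eq:dual}
Y-\B[Y]=\B\quad\mbox{ for every non-empty set of the form } Y=\B[X],
\tag{D}
\end{equation}
see also \cite{FKV16}. In other words, every non-empty intersection of unit balls is a Minkowski summand of the unit ball. Following Balashov and Polovinkin \cite{BP00}, we call $\B$ \emph{generating} if it satisfies \eqref{eq:dual}. Applying \eqref{eq:dual} to $Y=K=\B[K]$ shows that generating bodies are perfect, an observation that goes back to Maehara \cite{Ma84} and Sallee \cite{Sa87}. This leads to a second question.

\begin{Problem}\label{prob:gen}
Which $o$-symmetric convex bodies are generating?
\end{Problem}

We refer to Moreno and Schneider \cite{MS12} for an account of perfect norms and for partial results on Problem~\ref{prob:egg}, and recall only the work closest to ours. All bodies of dimension at most two are generating, see \cite{BP00} and \cite[Section~3.2]{Sch14}. McMullen, Schneider and Shephard \cite{MSS74} solved Problem~\ref{prob:gen} for polytopes, where the answer is the direct sums of polygons and segments. For $d\geq3$ most norms are not perfect \cite{Yo91}, and smoothness and strict convexity do not guarantee perfectness \cite{NV03}. Karasev \cite{Ka01} proved that the generating property can be tested on intersections of two translates. He also related the perfectness of a strictly convex norm to the summand property of the bodies $\B\cap(\B+x)$ with $\|x\|\leq1$. Ivanov \cite{Iv07} gave a criterion for a smooth set to be generating.

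\subsection{Generating unit balls}

For $p\neq o$, consider the \emph{cap} $\partial\B\cap(\B+p)$, and let $\Gamma(p)$ be the set of non-zero outer normal vectors of $\B$ at the points of this cap. We say that $\B$ is \emph{cap-convex} if it is smooth and strictly convex, and $\Gamma(p)$ is convex (possibly empty) for each $p\neq o$.

The first theorem answers Problem~\ref{prob:gen}.

\begin{Theorem}\label{thm:gen}
An $o$-symmetric convex body is generating if and only if it is a direct sum of bodies each of which has dimension at most two or is cap-convex.
\end{Theorem}

No regularity is assumed here. For a body of dimension at least three that is not a direct sum of smaller ones, smoothness and strict convexity are consequences of \eqref{eq:dual}. The result of \cite{MSS74} quoted above is a special case, and is not used in the proof.

\subsection{Perfect norms}

The second theorem answers Problem~\ref{prob:egg} for all smooth norms and all strictly convex norms.

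\begin{Theorem}\label{thm:perfect}
Let $d\geq3$. Assume that $\B$ is smooth, or that $\partial\B$ contains no segment of length one. Then the following are equivalent.
\begin{enumerate}[(i)]
\item $\B$ is perfect.
\item $\B$ is generating.
\item $\B$ is cap-convex.
\end{enumerate}
\end{Theorem}

Thus a perfect unit ball of dimension at least three is either both smooth and strictly convex, or it has both a singular boundary point and a boundary segment of length one.

With more regularity, the answer becomes a condition on the curvature. Let $\B$ be of class $C^2_+$, that is, let $\partial\B$ be a $C^2$ hypersurface with positive principal curvatures. Then $h$ is $C^2$ away from $o$, and its Hessian $H(u)$ has kernel $\R u$ and is positive definite on $u^\perp$. For $u\neq o$ and $\tau\perp u$, set
\[
k_\tau(u):=\ip{\left(H(u)|_{u^\perp}\right)^{-1}\tau}{\tau},\qquad k_\tau(o):=0.
\]
If $|u|=|\tau|=1$, this is the normal curvature of $\partial\B$ in the direction $\tau$ at the point with outer normal $u$. Note that $k_\tau(\lambda u)=|\lambda|k_\tau(u)$.

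\begin{Theorem}\label{thm:curv}
Let $d\geq3$, and let $\B$ be of class $C^2_+$. Then $\B$ is perfect if and only if
\begin{equation}\label{eq:curv}
k_\tau(u_1+u_2)\leq k_\tau(u_1)+k_\tau(u_2)\quad\mbox{ for all }\tau\in\Rd\mbox{ and } u_1,u_2\in\tau^\perp .
\end{equation}
This condition holds whenever the restriction of $h$ to the Euclidean unit sphere is sufficiently close to $1$ in the $C^4$ norm.
\end{Theorem}

For instance, $h(u)=|u|+\eta\ip{u}{e}^4/|u|^3$, with $|e|=1$ and $\eta>0$ small, defines a real analytic, strictly convex perfect unit ball that is not an ellipsoid. The cap-convex bodies form an infinite-dimensional family, so (iii) cannot be replaced by a list depending on finitely many parameters.

Condition \eqref{eq:curv} has the same form as the weak Ma--Trudinger--Wang condition of optimal transport \cite{MTW05}, and cap-convexity is analogous to Loeper's geometric version of it \cite{Lo09}. We use no result of that theory. The equivalence of \eqref{eq:curv} with the \emph{generating} property, and the examples it yields, may overlap with \cite{Iv07}. We have not compared the two criteria, and claim no priority for that part. Our main contributions are Theorems~\ref{thm:gen} and~\ref{thm:perfect}.

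Some assumption on $\B$ is needed in Theorem~\ref{thm:perfect}. Let
\[
\B=\{x\in[-1,1]^3\st|x_1+x_2+x_3|\leq5/2\}.
\]
Every set of diameter one has a translate in one of the bodies
\[
W_\alpha=\{x\in[0,1]^3\st\alpha\leq x_1+x_2+x_3\leq\alpha+5/2\},\qquad0\leq\alpha\leq1/2 .
\]
Up to sign and the order of the coordinates, the vertices of $\B$ are $(1,1,0)-(0,0,1)$ and $(1,1,\alpha+1/2)-(0,0,\alpha)$. Hence $W_\alpha-W_\alpha=\B$, and $\B$ is perfect. It is not a prism, so it is not generating. (See \cite{MS12} for more on polyhedral norms.) For non-smooth unit balls with a boundary segment of length one, we obtain only the necessary and sufficient condition of Proposition~\ref{prop:crit}, and no structural description.

Sections~\ref{sec:gen}, \ref{sec:perfect} and~\ref{sec:curv} contain the proofs of Theorems~\ref{thm:gen}, \ref{thm:perfect} and~\ref{thm:curv}, in this order.

\section{Proof of Theorem~\ref{thm:gen}}\label{sec:gen}

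For $\|z\|<1$, define the \emph{lens} $L(z)$ and the function $\delta_z$ by
\[
L(z):=(\B-z)\cap(\B+z),\qquad \delta_z:=h-h_{L(z)}.
\]
The function $\delta_z$ is continuous, even and positively homogeneous. It is convex, and thus a seminorm, exactly when $L(z)$ is a summand of $\B$. We prove the following stronger form of Theorem~\ref{thm:gen}, in which \eqref{eq:dual} is required only for pairs of nearby centers.

\begin{Theorem}\label{thm:local}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\B$ is generating.
\item $\delta_z$ is convex for all $z$ in some neighborhood of $o$.
\item $\B$ is a direct sum of bodies each of which has dimension at most two or is cap-convex.
\end{enumerate}
\end{Theorem}

\subsection{Lenses and a sliding property}

We use three standard facts of convex analysis.

\begin{enumerate}
\item[(F1)] If $X$ is compact and $Y=\B[X]$ has interior points, then the normal cone of $Y$ at $y\in Y$ consists of the finite sums of vectors from the cones $N(y-x)$, $x\in X$.
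\item[(F2)] Any neighborhood of $F(K,u)$ contains $F(K,u')$ for all $u'$ close to $u$. If $\ip{v}{\cdot}$ attains its maximum on $F(u)$ at a single point $a$, then $F(u+sv)$ converges to $\{a\}$ as $s\downarrow0$. In this case we say that $v$ \emph{exposes} $a$ in $F(u)$.
\item[(F3)] If the convex bodies $K_1,K_2$ have a common interior point, then $h_{K_1\cap K_2}(u)$ is the minimum of $h_{K_1}(u_1)+h_{K_2}(u_2)$ over all decompositions $u=u_1+u_2$.
\end{enumerate}

By (F3),
\begin{equation}\label{eq:delta}
\delta_z(u)=\max_{u_1+u_2=u}\big(\ip{u_1-u_2}{z}+h(u)-h(u_1)-h(u_2)\big)\;\geq\;|\ip{u}{z}|.
\end{equation}

Let $\rho\in\{1,2\}$ and $0<\eps\leq1$. We say that $\B$ has \emph{property} $P(\rho,\eps)$ if the following holds.

\begin{quote}
Let $x,y\in\B$ with $\|x-y\|\leq\eps$, let $o\neq u\in N(x)+N(y)$, and let $Z$ be a set of diameter at most $\rho$ with $o\in Z\subset(\B-x)\cap(\B-y)$. Then $Z\subset\B-w$ for some $w\in F(u)$.
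\end{quote}

Of course, $P(2,\eps)$ implies $P(1,\eps)$.

\begin{Lemma}\label{lem:slide}
If (b) holds, then $\B$ has property $P(2,\eps)$ for some $\eps$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:slide}]
The set $Y=(\B-x)\cap(\B-y)$ is a translate of $L((x-y)/2)$. Hence, if $\eps$ is small, then $\B=Y+M$ for a compact convex set $M$. Since $o\in F(Y,u)$, every $w\in F(M,u)$ satisfies $w\in F(u)$ and $Y+w\subset\B$.
\end{proof}

\subsection{Splitting the unit ball}

The next proof differentiates the summand identity at $z=o$. Its combinatorial part is Birkhoff's decomposition of a modular geometry into projective spaces \cite{Bi35}, which we carry out directly.

\begin{Proposition}\label{prop:split}
If (b) holds, then $\B$ is a direct sum of bodies that satisfy (b), each of which has dimension at most two or is smooth.
\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
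For $u\in\Rd$, consider the $o$-symmetric compact convex set
\[
I(u):=\{u_1-u_2\st u_1+u_2=u,\ h(u_1)+h(u_2)=h(u)\}.
\]
We claim that
\begin{equation}\label{eq:derivative}
\lim_{t\downarrow0}\frac{\delta_{t\tau}(u)}{t}=h_{I(u)}(\tau)\quad\mbox{ for all }u,\tau\in\Rd.
\end{equation}
Formula \eqref{eq:delta} gives $\delta_{t\tau}(u)\geq th_{I(u)}(\tau)$. A maximizing pair in \eqref{eq:delta} for $z=t\tau$ satisfies
\[
0\leq h(u_1)+h(u_2)-h(u)\leq t\ip{u_1-u_2}{\tau}\leq t\|\tau\|\big(h(u_1)+h(u_2)\big).
\]
So these pairs stay bounded as $t\downarrow0$, and each limit point of $u_1-u_2$ lies in $I(u)$. As $\delta_{t\tau}(u)\leq t\ip{u_1-u_2}{\tau}$, the claim follows.

By (b) and \eqref{eq:derivative}, the function $u\mapsto h_{I(u)}(\tau)$ is a seminorm for each $\tau$. In particular it is continuous, and
\begin{equation}\label{eq:subadd}
I(u+u')\subset I(u)+I(u').
\end{equation}

Call $u\neq o$ \emph{extreme} if $u/h(u)$ is an extreme point of the polar body $\B^\circ=\{h\leq1\}$. This is equivalent to $I(u)=[-u,u]$, that is, to $h_{I(u)}(\tau)=|\ip{u}{\tau}|$ for all $\tau$. By continuity, the lines spanned by extreme vectors form a \emph{closed} subset $\PP$ of the real projective space of dimension $d-1$. We show next that
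\begin{equation}\label{eq:modular}
\mbox{if two subspaces $V,V'$ are spanned by extreme vectors, then so is $V\cap V'$.}
\end{equation}
Let $o\neq u\in V\cap V'$. Then $I(u)\subset V\cap V'$ by \eqref{eq:subadd}. Since $\B^\circ$ is the convex hull of its extreme points, we can write $u=\sum u_i$ with extreme vectors $u_i$ such that $\sum h(u_i)=h(u)$. Then $2u_i-u\in I(u)$, and hence $u_i\in V\cap V'$. This proves \eqref{eq:modular}. In particular, if two distinct coplanar projective lines each contain two points of $\PP$, then their common point is in $\PP$.

For $p,q\in\PP$, write $p\sim q$ if $p=q$ or the line $pq$ contains a third point of $\PP$. This is an equivalence relation. Indeed, transitivity is clear for collinear points. If $p\sim q\sim r$ are not collinear, take third points $s\in pq$ and $t\in qr$ of $\PP$. The lines $st$ and $pr$ meet in a point of $\PP$ other than $p$ and $r$.

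Let $V_1,V_2,\ldots$ be the linear spans of the equivalence classes. If $p_1,\ldots,p_n$ is a minimal linearly dependent subset of $\PP$, then $n\geq3$, and the span of $p_3,\ldots,p_n$ meets the line $p_1p_2$ in a single point, different from $p_1$ and $p_2$. By \eqref{eq:modular}, $p_1\sim p_2$. Thus each minimal dependent set lies in one class. It follows that the subspaces $V_j$ are independent, and so $\Rd=V_1\oplus\dots\oplus V_m$.

Suppose that $\dim V_j\geq3$, and let $p\neq q$ be points of the corresponding class. Choose $r$ in this class off the line $pq$, and choose $s,t$ as above. No three of $p,s,t,r$ are collinear. Starting from these four points and repeatedly intersecting joining lines, one obtains every point of their plane that has rational coordinates in this projective frame (the M\"obius net). These points lie in $\PP$, and $\PP$ is closed, so $\PP$ contains the whole plane. Hence the class contains the line $pq$. The class is therefore a projective subspace, which means that every non-zero vector of $V_j$ is extreme. So $\B^\circ\cap V_j$ is strictly convex.

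After a linear transformation of $\B$, we may assume that the $V_j$ are pairwise orthogonal. The body $\B^\circ$ is the convex hull of the sets $\B^\circ\cap V_j$. Thus $\B$ is the direct sum of their polars $\B_j$, taken in $V_j$, and $\B_j$ is smooth if $\dim V_j\geq3$. Finally, for $z,u\in V_j$ the value $\delta_z(u)$ is the same for $\B_j$ as for $\B$, so $\B_j$ satisfies (b).
\end{proof}

\subsection{From smoothness to strict convexity}

We state the two lemmas of this subsection for $\rho=1$ as well, since that case is needed in Section~\ref{sec:perfect}.

\begin{Lemma}\label{lem:three}
Let $\B$ have property $P(\rho,\eps)$, and let $u,v,v'\neq o$. Suppose that $v$ exposes the point $a$ in $F(u)$, and that $\ip{v'}{a-b}>0$ for some $b\in F(u)$. Let $x\in F(v)$ and $y\in F(v')$, where $\|x-a\|<\eps$ and, if $\rho=1$, also $\|y-a\|<1$. Then
\[
\|y+x-a\|\geq1.
\]
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:three}]
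Suppose that $\|y+x-a\|<1$. Replacing $b$ by a point of the segment $[b,a)$ close to $a$, we may assume that $\|x-b\|\leq\eps$, and that $p:=y-b$ satisfies $\|p\|\leq\rho$ and $x+p\in\B$. Then $Z=\{o,p\}$ lies in $(\B-b)\cap(\B-x)$. For small $s>0$, we have $o\neq u+sv\in N(b)+N(x)$. So there is $w_s\in F(u+sv)$ with $p+w_s\in\B$. By (F2), $w_s\to a$ as $s\downarrow0$. Hence $y+(a-b)\in\B$, which is impossible because $y\in F(v')$ and $\ip{v'}{a-b}>0$.
\end{proof}

If $\B$ is smooth, then the norm is differentiable at each $y\in F(v')$, and its gradient there is a positive multiple of $v'$. Consequently, for non-zero vectors $p_k\to o$ with $p_k/|p_k|\to\tau$,
\begin{equation}\label{eq:tangent}
\|y+p_k\|\geq1\mbox{ for all large }k\quad\Longrightarrow\quad\ip{v'}{\tau}\geq0.
\end{equation}

The following lemma excludes cylindrical pieces of the boundary.

\begin{Lemma}\label{lem:cylinder}
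Let $\B$ be smooth and have property $P(1,\eps)$. Let $C$ be a two-dimensional convex cone and $\sigma$ a non-degenerate segment. Then for some $u\in C\setminus\{o\}$, the face $F(u)$ contains no translate of $\sigma$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:cylinder}]
Suppose the contrary. The orthogonal projection of $\B$ to the plane of $C$ has at most countably many edges. So there are pairwise non-parallel vectors $u_1,u_2,\ldots\in C$ whose faces $F_k:=F(u_k)$ project to single points. Thus $\ip{u_l}{\cdot}$ is constant on $F_k$ for all $k$ and $l$. By smoothness, the faces $F_k$ are pairwise disjoint.

Support functions are differentiable almost everywhere. Hence there is a vector $v$, not orthogonal to $\sigma$, that exposes a point $a_k$ in $F_k$ for every $k$. Since $F_k$ contains a translate of $\sigma$, there are $c>0$ and points $b_k\in F_k$ with $\ip{v}{a_k-b_k}\geq c$ for all $k$. Passing to a subsequence, we may assume that $(a_k)$ converges and that $\|a_k-a_l\|<\eps/2$ for all $k,l$.

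By (F2), we can fix $s_0>0$ such that all points of $F(u_1+s_0v)$ are at distance less than $1/2$ from $a_1$. Note that $\ip{u_1+s_0v}{a_k-b_k}\geq s_0c$ for all $k$. So there is an open neighborhood $U$ of $u_1+s_0v$ such that
\[
\ip{v'}{a_k-b_k}>0\quad\mbox{and}\quad\|y-a_k\|<1\qquad\mbox{for all }v'\in U,\ y\in F(v')\mbox{ and all }k.
\]

Fix $v'\in U$ and $y\in F(v')$. For $s>0$, the vector $u_l+sv$ exposes $a_k$ in $F_k$, and points $x_s\in F(u_l+sv)$ tend to $a_l$ as $s\downarrow0$. Lemma~\ref{lem:three}, applied to the vectors $u_k$, $u_l+sv$ and $v'$, gives $\|y+x_s-a_k\|\geq1$ for small $s$. Hence
\[
\|y+a_l-a_k\|\geq1\quad\mbox{ for all }k,l.
\]
Let $\tau$ be a limit point of the unit vectors $(a_{k+1}-a_k)/|a_{k+1}-a_k|$; it does not depend on $v'$. Applying \eqref{eq:tangent} to both $a_{k+1}-a_k$ and $a_k-a_{k+1}$ along a subsequence, we obtain $\ip{v'}{\tau}=0$. This cannot hold for all $v'$ in the open set $U$.
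\end{proof}

\begin{Proposition}\label{prop:strict}
If $d\geq3$ and $\B$ is smooth and satisfies (b), then $\B$ is strictly convex.
\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
By Lemma~\ref{lem:slide}, $\B$ has property $P(2,\eps)$. Suppose that a face $F(u)$ has more than one point. Let $v$ expose a point $a$ in $F(u)$, and choose $x_k\in F(u+v/k)$. Then $x_k\to a$. Also $x_k\neq a$, because $v$ is not parallel to $u$ and $\B$ is smooth. Let $\tau$ be a limit point of $(x_k-a)/|x_k-a|$.

Let $b\in F(u)\setminus\{a\}$, and let $v'$ be any vector with $\ip{v'}{a-b}>0$. Lemma~\ref{lem:three}, applied with $\rho=2$ to the vectors $u$, $u+v/k$ and $v'$, together with \eqref{eq:tangent}, yields $\ip{v'}{\tau}\geq0$. As this holds for all such $v'$, the vector $a-b$ is a positive multiple of $\tau$. Therefore $F(u)$ is a segment.

Take a short vector $z\neq o$ parallel to $F(u)$. By (b), $\B=L(z)+M$, where $M$ is the $o$-symmetric compact convex set with $h_M=\delta_z$. By \eqref{eq:delta}, $\pm z\in M$. The lens $L(z)$ contains the midpoint of $F(u)$, so $\delta_z(u)=0$, that is, $M\subset u^\perp$. Hence $F(u)=F(L(z),u)+M$, and $M$ is a non-degenerate segment parallel to $z$. But then $F(u')$ contains a translate of $M$ for every non-zero $u'\in z^\perp$. Since $\dim z^\perp\geq2$, this contradicts Lemma~\ref{lem:cylinder}.
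\end{proof}

\subsection{Proof of Theorem~\ref{thm:local}}

\emph{(a) implies (b).} By \eqref{eq:dual} with $X=\{z,-z\}$, the function $\delta_z$ is the support function of $-\B[L(z)]$.

\emph{(b) implies (c).} By Propositions~\ref{prop:split} and~\ref{prop:strict}, it suffices to show that a smooth, strictly convex body $\B$ satisfying (b) is cap-convex. Write $F(u)=\{x(u)\}$. The map $x(\cdot)$ is continuous, and
\begin{equation}\label{eq:gamma}
\Gamma(p)=\{u\neq o\st x(u)-p\in\B\}.
\end{equation}
Fix $p\neq o$ with $\Gamma(p)\neq\emptyset$, so that $\|p\|\leq2$. By strict convexity, $\ip{u}{p}>0$ on $\Gamma(p)$. We have to show that $G:=\{u\in\Gamma(p)\st\ip{u}{p}=1\}$ is convex.

Move each point of $\B\cap(\B+p)$ in the direction $p$ as far as possible within $\B$. This map is continuous by strict convexity, and its image is the cap $\partial\B\cap(\B+p)$. So the cap is compact and connected. By smoothness, $G$ is a continuous image of the cap, and hence it is compact and connected too.

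If $u_1,u_2\in G$ are close enough, then $\|x(u_1)-x(u_2)\|\leq\eps$, where $\eps$ is given by Lemma~\ref{lem:slide}. Property $P(2,\eps)$ with $Z=\{o,-p\}$ then shows that $[u_1,u_2]\subset G$. Thus $G$ is locally convex. By the Tietze--Nakajima theorem (see \cite{Va64}), a closed, connected, locally convex subset of a Euclidean space is convex.

\emph{(c) implies (a).} In a direct sum, the operation $\B[\cdot]$ acts on each component separately, so a direct sum of generating bodies is generating. Bodies of dimension at most two are generating, as recalled in the introduction. It remains to prove \eqref{eq:dual} for a cap-convex body $\B$.

Let $Y=\B[X]\neq\emptyset$, where we may take $X$ compact. If $Y$ is a point, then \eqref{eq:dual} is trivial. Otherwise $Y$ has interior points, by strict convexity. Let $u\neq o$ and $y\in F(Y,u)$. By (F1), $u=\sum u_i$, where $u_i\neq o$ and $x(u_i)=y-x_i$ for some $x_i\in X$. For any $y'\in Y\setminus\{y\}$, we have $x(u_i)-(y-y')=y'-x_i\in\B$. By \eqref{eq:gamma}, all the $u_i$ lie in the convex cone $\Gamma(y-y')$, and hence so does $u$. Thus $x(u)-y+y'\in\B$ for all $y'\in Y$, that is, $y-x(u)\in\B[Y]$. So the convex set $Y-\B[Y]$ contains every boundary point $x(u)$ of $\B$. It is contained in $\B$ by definition, and \eqref{eq:dual} follows. \qed

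\section{Proof of Theorem~\ref{thm:perfect}}\label{sec:perfect}

Our aim is to deduce condition (b) of Theorem~\ref{thm:local} from perfectness.

\subsection{A criterion valid for all norms}

The following reduction to two centers is in the spirit of \cite{Ka01}.

\begin{Proposition}\label{prop:crit}
$\B$ is perfect if and only if it has property $P(1,1)$.
\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
Let $\B$ be perfect, and let $x,y,u,Z$ be as in $P(1,1)$. The set $Z\cup\{-x,-y\}$ has diameter one, so it lies in a body $W$ with $W-W=\B$. Since $o\in W\subset(\B-x)\cap(\B-y)$, we have $h_W(u)=0$, and hence $h_W(-u)=h(u)$. Choose $-w\in F(W,-u)$. Then $\ip{u}{w}=h(u)$ and $o\in Z\subset W\subset\B-w$. In particular, $w\in F(u)$.

Conversely, assume $P(1,1)$, and let $K=\B[K]$ be complete. Let $u\neq o$, and translate $K$ so that $o\in F(K,u)$. Let $D$ be the union of the cones $N(x)$ with $-x\in K$. If $u_1,u_2\in D$ and $u_1+u_2\neq o$, then $P(1,1)$ with $Z=K$ gives $w\in F(u_1+u_2)$ with $-w\in\B[K]=K$. So $D$ is closed under addition, and (F1) shows that $u\in D$. Therefore $h_K(u)+h_K(-u)\geq h(u)$. As $u$ is arbitrary and $K-K\subset\B$, we obtain $K-K=\B$.
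\end{proof}

By Helly's theorem in $F(u)$, it is enough to test $P(1,1)$ on sets $Z$ of at most $d+1$ points. The proof therefore also shows that a norm is perfect as soon as every set of diameter one with at most $d+3$ points lies in a body of constant width one.

\subsection{The lenses of a perfect norm}

We use a classical test for convexity due to Schwarz.

\begin{Lemma}\label{lem:schwarz}
Let $d\geq2$, and let $g:\Rd\to\R$ be continuous. If
\begin{equation}\label{eq:schwarz}
\limsup_{t\downarrow0}\frac{g(u+t\xi)+g(u-t\xi)-2g(u)}{t^2}\geq0
\end{equation}
for all $u\neq o$ and all $\xi$, then $g$ is convex.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:schwarz}]
Let $\eta>0$, and let $\ell$ be an affine function. By \eqref{eq:schwarz}, on a segment that avoids $o$ the function $g+\eta|\cdot|^2-\ell$ attains its maximum only at endpoints. So $g+\eta|\cdot|^2$ is convex on such segments. Let $\eta\to0$, and use continuity for the segments through $o$.
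\end{proof}

\begin{Proposition}\label{prop:lens}
Let $\B$ be perfect and satisfy the assumptions of Theorem~\ref{thm:perfect}. Then $\delta_z$ is convex for $\|z\|\leq1/2$.
\end{Proposition}

\begin{proof}[Proof of Proposition~\ref{prop:lens}]
Fix $u\neq o$. By Lemma~\ref{lem:schwarz}, it suffices to find a linear function that equals $\delta_z$ at $u$ and is at most $\delta_z$ near $u$. Let $E:=F(L(z),u)$. For $c\in E$, the points $x=c+z$ and $y=c-z$ lie in $\B$, and
\[
\|x-y\|\leq1,\qquad L(z)-c=(\B-x)\cap(\B-y).
\]
By (F1), $C:=N(x)+N(y)$ is the normal cone of $L(z)$ at $c$, so $u\in C$. By Proposition~\ref{prop:crit}, we may apply $P(1,1)$ to $x$ and $y$.

\emph{Case 1: the diameter of $E$ is less than one.} Take any $c\in E$, and let $Z+c$ be a neighborhood of $E$ in $L(z)$ of diameter at most one. There is $w\in F(u)$ with $Z\subset\B-w$. For $u'$ near $u$, the face $F(L(z),u')$ lies in $Z+c$ by (F2), and so
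\[
h_{L(z)}(u')\leq h(u')+\ip{u'}{c-w}.
\]
That is, $\delta_z(u')\geq\ip{u'}{w-c}$, with equality for $u'=u$.

\emph{Case 2: $E$ contains a segment $\sigma$ of length one.} Let $c$ be the midpoint of $\sigma$. Then every $u'\in C$ is orthogonal to $\sigma$. Applying $P(1,1)$ to $Z=\sigma-c$, we see that $F(u')$ contains a translate of $\sigma$ for each $u'\in C\setminus\{o\}$. In particular, $\partial\B$ contains a segment of length one, so $\B$ is smooth by assumption. Thus each of $N(x)$ and $N(y)$ is a ray or $\{o\}$, and Lemma~\ref{lem:cylinder} shows that $C$ is one-dimensional. Hence $u\in N(x)$ or $u\in N(y)$. As $h_{L(z)}(u)=\ip{u}{c}$, we obtain $\delta_z(u)=\ip{u}{z}$ or $\delta_z(u)=-\ip{u}{z}$. By \eqref{eq:delta}, one of the functions $\pm\ip{\cdot}{z}$ is as required.
\end{proof}

\subsection{Proof of the equivalences}

By Theorem~\ref{thm:gen}, (iii) implies (ii), and we saw in the introduction that (ii) implies (i). Assume (i). By Proposition~\ref{prop:lens} and Theorem~\ref{thm:local}, $\B$ is a direct sum as in (c). A direct sum with at least two components is not smooth, and its boundary contains segments of length two. So there is only one component. Since $d\geq3$, it is cap-convex. \qed

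\section{Proof of Theorem~\ref{thm:curv}}\label{sec:curv}

By Theorems~\ref{thm:perfect} and~\ref{thm:local}, a body of class $C^2_+$ is perfect if and only if it satisfies (b). We show that (b) is equivalent to \eqref{eq:curv}.

\subsection{Necessity of the curvature condition}

It suffices to prove that
\begin{equation}\label{eq:sagitta}
\lim_{t\downarrow0}\frac{2\delta_{t\tau}(u)}{t^2}=k_\tau(u)\quad\mbox{ for }u\perp\tau,
\end{equation}
since then (b) makes $k_\tau$ a pointwise limit of seminorms on $\tau^\perp$.

We may assume that $|u|=1$. Let $F(u)=\{x\}$. For $\xi$ in the orthogonal projection of $\B-x$ to $u^\perp$, let $f(\xi):=\min\{s\st x+\xi-su\in\B\}$. Then
\[
f(\xi)=\tfrac12k_\xi(u)+o(|\xi|^2)\quad\mbox{ as }\xi\to o,
\]
and $f(\xi)\geq c|\xi|^2$ for some $c>0$ and all $\xi$. For small $t$ and $s=\max\{f(t\tau),f(-t\tau)\}$, the point $x-su$ lies in $L(t\tau)$. Hence $\delta_{t\tau}(u)\leq\frac12t^2k_\tau(u)+o(t^2)$.

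For the reverse inequality, write a point of $F(L(t\tau),u)$ as $x+\xi-\delta_{t\tau}(u)u$ with $\xi\perp u$. Then $\delta_{t\tau}(u)\geq f(\xi\pm t\tau)$, and the upper bound gives $|\xi|=O(t)$. Averaging over the two signs, we obtain
\[
\delta_{t\tau}(u)\geq\tfrac12k_\xi(u)+\tfrac12t^2k_\tau(u)+o(t^2)\geq\tfrac12t^2k_\tau(u)+o(t^2).
\]
This proves \eqref{eq:sagitta}.

\subsection{Sufficiency of the curvature condition}

Assume \eqref{eq:curv}, and fix $\|z\|<1$, $u\neq o$ and $\xi\in\Rd$. We verify \eqref{eq:schwarz} for $g=\delta_z$. Let $u=u_1+u_2$ be a maximizing decomposition in \eqref{eq:delta}. If $u_1=o$ or $u_2=o$, then one of the linear minorants $\pm\ip{\cdot}{z}$ equals $\delta_z$ at $u$, and \eqref{eq:schwarz} holds.

Let $u_1,u_2\neq o$. A non-negative quadratic function on an affine space attains its minimum, so we can choose a decomposition $\xi=\xi_1+\xi_2$ that minimizes
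\[
\mu:=\ip{H(u_1)\xi_1}{\xi_1}+\ip{H(u_2)\xi_2}{\xi_2}.
\]
At the minimum, $H(u_1)\xi_1=H(u_2)\xi_2=:\tau$. The vector $\tau$ is orthogonal to $u_1$ and $u_2$, and
\[
\mu=\ip{\tau}{\xi}=k_\tau(u_1)+k_\tau(u_2).
\]
Since $\tau\perp u$, there is $\zeta$ with $H(u)\zeta=\tau$. Expanding $\ip{H(u)(\xi-\zeta)}{\xi-\zeta}\geq0$ and using \eqref{eq:curv}, we get
\[
\ip{H(u)\xi}{\xi}\geq2\ip{\tau}{\xi}-k_\tau(u)\geq\mu.
\]
Now insert the decompositions $u\pm t\xi=(u_1\pm t\xi_1)+(u_2\pm t\xi_2)$ in \eqref{eq:delta}. Taylor's formula gives
\[
\delta_z(u+t\xi)+\delta_z(u-t\xi)-2\delta_z(u)\geq t^2\big(\ip{H(u)\xi}{\xi}-\mu\big)+o(t^2).
\]
So \eqref{eq:schwarz} holds, and $\delta_z$ is convex by Lemma~\ref{lem:schwarz}.

\subsection{Norms close to the Euclidean norm}

It is enough to check \eqref{eq:curv} for $|\tau|=1$. For a Euclidean unit vector $u\perp\tau$, we have
\[
k_\tau(u)=\ip{(H(u)+u\otimes u)^{-1}\tau}{\tau}.
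\]
For the Euclidean ball, $H(u)+u\otimes u$ is the identity matrix. If $h$ is close to $1$ in $C^4$ on the unit sphere, then this matrix function and its inverse are close to the identity in $C^2$. Thus the restriction $\kappa$ of $k_\tau$ to a great circle in $\tau^\perp$, parametrized by Euclidean arc length, is close to $1$ in $C^2$, uniformly in $\tau$ and in the circle. In particular, $\kappa''+\kappa>0$. Hence $k_\tau$ is convex on each two-dimensional subspace of $\tau^\perp$, which is \eqref{eq:curv}. \qed

\end{document}
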